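\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\act}{\mathit{ACT}}
\newcommand{\key}{\mathrm{key}}

\begin{document}

\title{Synthesis from Knowledge-Based Specifications without Tree Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Van der Meyden and Vardi showed that a protocol for a single agent with
incomplete information and perfect recall can be synthesized, in doubly
exponential time, from a specification in the logic of knowledge and
branching time. Their proof passes through alternating tree automata, the
Muller--Schupp theorem and the emptiness test for Rabin automata. We give a
short proof that uses no tree automata, no determinization theorem and no
games. We label a correct protocol with ordinal ranks, and re-encode the ranks
so that the labels fall into few chains. The least elements of these chains
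form a finite-state protocol, and such a protocol can be found by a simple
elimination procedure. The only result the argument imports is the
translation of linear temporal logic into B\"uchi automata.
\end{abstract}

\section{Introduction}

The synthesis problem asks for a program that meets a given specification
however its environment behaves. For linear temporal logic (LTL) and complete
information, the problem is 2EXPTIME-complete \cite{PR89,Ros92}. When the
program sees only part of its environment, one would also like to specify what
it must know, and how it must act on that knowledge \cite{FHMV}. Van der
Meyden and Vardi \cite{MV} proved that for one agent this can be done at no
extra cost in the worst case. Realizability of specifications that combine
CTL$^*$ with a knowledge operator is decidable in doubly exponential time, and
a finite-state protocol can be produced whenever any protocol exists.

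Their proof characterizes realizability by nine conditions on labelled trees,
and checks these with tree automata, two of them alternating. It then removes
alternation by the theorem of Muller and Schupp \cite{MS95} and applies an
emptiness test for Rabin automata \cite{EJ88,PR89}. Much of the difficulty
lies inside these last two steps. One can use instead the determinization of
B\"uchi automata \cite{Saf88,Pit07} and an algorithm for parity games, but
these are theorems of comparable weight. The ``Safraless'' methods
\cite{KV05,SF07,FJR11} have simpler algorithms, which work with bounded
counters, yet they appeal to determinization to show that the counters are
large enough. Bozianu, Dima and Filiot \cite{BDF14} extended these methods to
linear-time specifications in which knowledge occurs only positively.

In this paper we prove the synthesis theorem directly. We allow
nondeterministic protocols and arbitrary nesting of negation, knowledge and
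path quantifiers, as \cite{MV} does. Correctness of a protocol is witnessed by
labelling each observation history with a vector of ordinals, subject to
inequalities between a history and its one-step extensions. A label can be
replaced by a pointwise smaller one without harming the inequalities with its
parent. The obstacle to a small solution is that there may be very many
incomparable labels. We remove it by listing the ranks at each history in
order of age, and replacing each rank by a \emph{key} made of prefixes of this
list. Keys preserve all the inequalities (Lemma~\ref{lem:key}), and the new
labels fall into a number of chains that is singly exponential in the length
of the vectors. It remains to keep the least label of each chain.

Several ingredients are borrowed. Recording the truth values of epistemic
subformulae in the labels comes from \cite{MV}. Ranks of the kind we use are
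progress measures \cite{Kla91}, and are the annotations of bounded synthesis
\cite{SF07}, which has also been developed for CTL$^*$ \cite{Kha18}. Passing
to representatives of least rank is an idea of Kozen \cite{Koz88} and of
Emerson and Jutla \cite{EJ91}; Casares and Ohlmann \cite{CO25} relate memory
to the width of such orders in general. Our lists are relatives of latest
appearance records \cite{GH82} and of the age orders used in determinization
\cite{Pit07,Sch09}, and their update is close to the pruning step of L\"oding
and Pirogov \cite{LP19}. The elimination procedure follows Pratt \cite{Pra79},
and the final saving in running time is a form of the tree coding of
Jurdzi\'nski and Lazi\'c \cite{JL17}. What we have not found elsewhere is the
re-encoding by keys, and its use to pass straight from an arbitrary solution
to a small one.

Section~\ref{sec:defs} fixes the framework. Section~\ref{sec:char}
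characterizes correct protocols by ranks. Section~\ref{sec:alg} introduces
keys and derives the algorithm. Section~\ref{sec:disc} comments on the
protocols obtained and compares the running time with that in \cite{MV}, and
Section~\ref{sec:concl} concludes.

\section{Definitions}\label{sec:defs}

We use the single-agent framework of \cite{MV}. An \emph{environment} $E$ has
a finite set $S$ of states, a set $I\subseteq S$ of initial states, and finite
nonempty sets $\act$ and $\act_e$ of actions for the agent and for the
environment. In state $s$ the environment may choose from a nonempty set
$P_e(s)\subseteq\act_e$, and the joint action $(a_e,a)$ leads to the state
$\tau(a_e,a)(s)$. Each state $s$ assigns truth values to the atomic
propositions and presents an \emph{observation} $O(s)$ to the agent. Put
$\Obs=O(S)$. The letter $B$ always denotes a nonempty subset of $\act$. We
write $s\to_B t$ if $t=\tau(a_e,a)(s)$ for some $a_e\in P_e(s)$ and $a\in B$.
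Every state has at least one such successor.

A \emph{protocol} $P$ maps each sequence in $\Obs^+$ to a nonempty set of
actions. It is \emph{finite-state} if it is computed by a finite machine that,
on reading an observation, changes state and outputs a set of actions. A
\emph{run} of $P$ is an infinite sequence $r$ of states such that $r(0)\in I$
and, for every $m$, we have $r(m)\to_B r(m+1)$ with
$B=P\bigl(O(r(0))\cdots O(r(m))\bigr)$.

Formulae are built from atomic propositions using $\neg$, $\wedge$,
$\bigcirc$, $U$, the path quantifier $\exists$ and the knowledge operator $K$.
It is convenient to take the dual operator $M$ as primitive, and to write
$K\varphi$ as $\neg M\neg\varphi$. Given $P$, formulae are evaluated at
\emph{points} $(r,m)$, where $r$ is a run of $P$ and $m\geq0$. The Boolean and
temporal operators have their usual meaning along $r$, and
\begin{itemize}
\item $(r,m)\models\exists\varphi$ if $(r',m)\models\varphi$ for some run $r'$
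of $P$ with $r'(k)=r(k)$ for all $k\leq m$;
\item $(r,m)\models M\varphi$ if $(r',m)\models\varphi$ for some run $r'$ of
$P$ with $O(r'(k))=O(r(k))$ for all $k\leq m$.
\end{itemize}
The second clause expresses synchronous perfect recall. The protocol $P$
\emph{realizes} $\psi$ if $(r,0)\models\psi$ for all its runs $r$, and $\psi$
is \emph{realizable} in $E$ if some protocol realizes it.

A nondeterministic B\"uchi automaton accepts an infinite word if some run on
that word visits accepting states infinitely often. We use the following
standard translation.

\begin{proposition}[\cite{VW94}]\label{prop:ltl}
From an LTL formula $\varphi$ one can construct, in time $2^{O(|\varphi|)}$, a
nondeterministic B\"uchi automaton with $2^{O(|\varphi|)}$ states, one of them
initial, that accepts exactly the sequences of truth assignments satisfying
$\varphi$.
\end{proposition}

\section{A Characterization of Realizability}\label{sec:char}

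Fix $E$ and $\psi$. In this section we express correctness of a protocol by
local conditions on a labelling of the tree $\Obs^*$, in which the children of
a node $v$ are the nodes $vo$ with $o\in\Obs$.

Call a subformula of $\psi$ \emph{basic} if it is atomic or begins with
$\exists$ or $M$. Let $\Phi$ consist of $\neg\psi$ and all $\varphi$ such that
$\exists\varphi$ or $M\varphi$ is a subformula of $\psi$. Regard each
$\varphi\in\Phi$ as an LTL formula whose propositions are its maximal basic
subformulae, and apply Proposition~\ref{prop:ltl}, obtaining an automaton with
initial state $z_\varphi$. Let $Z$ be the disjoint union of the state sets of
these automata, and $\delta$ their combined transition function. A letter is a
set of basic formulae, of which each automaton reads only its own
propositions. Put
\[
Q=S\times Z,\qquad n=|S|\cdot2^{c|\psi|},
\]
where the absolute constant $c$ is large enough that $|Q|\leq n$. A pair
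$(s,z)$ is \emph{accepting} if $z$ is.

For $L\subseteq Q$ and $s\in S$, let the letter $X(L,s)$ consist of the
following basic formulae:
\begin{itemize}
\item the atomic propositions true at $s$;
\item each $\exists\varphi$ such that $(s,z_\varphi)\in L$;
\item each $M\varphi$ such that $(t,z_\varphi)\in L$ for some $t$ with
$O(t)=O(s)$.
\end{itemize}
Write $(s,z)\to_{B,L}(t,z')$ if $s\to_B t$ and $z'\in\delta(z,X(L,s))$.

Now consider a protocol $P$. For a run $r$, let
$v_m(r)=O(r(0))\cdots O(r(m-1))$ be the sequence of observations made
\emph{before} time $m$. Let $S_v$ be the set of states $r(m)$ with $v_m(r)=v$.
Thus $S_\varepsilon=I$, and $S_{vo}$ is the set of $\to_{P(vo)}$-successors of
those states in $S_v$ whose observation is $o$.

A \emph{guess} for $P$ is a family of sets $L_v\subseteq S_v\times Z$, one for
each $v\in\Obs^*$. Its \emph{graph} has the vertices $(v,q)$ with
$q\in S_v\times Z$. There is an edge from $(v,q)$ to $(vo,q')$ when $q=(s,z)$,
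$o=O(s)$ and $q\to_{P(vo),L_v}q'$. A vertex $(v,q)$ is accepting if $q$ is,
and \emph{live} if some path from it contains infinitely many accepting
vertices. The guess is \emph{exact} if, for all vertices, $q\in L_v$ holds
just when $(v,q)$ is live.

\begin{lemma}\label{lem:exact}
Every protocol $P$ has an exact guess. For any exact guess, $P$ realizes
$\psi$ iff $L_\varepsilon$ contains no pair of the form $(s,z_{\neg\psi})$.
\end{lemma}

\begin{proof}
The graph is a disjoint union of parts, one for each $\varphi\in\Phi$. The
edges in the part for $\varphi$ depend only on what is guessed in the parts
for shorter formulae. So an exact guess can be defined by recursion on the
length of $\varphi$.

Given an exact guess, we show by induction on the length of $\varphi\in\Phi$
that at every point
\begin{equation}\label{eq:truth}
(r,m)\models\exists\varphi
\quad\text{iff}\quad (r(m),z_\varphi)\in L_{v_m(r)}.
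\end{equation}
A formula $M\chi$ holds at $(r,m)$ iff $\exists\chi$ holds at some $(r',m)$
with the same observations up to time $m$. The states $r'(m)$ of such points
are exactly the $t\in S_{v_m(r)}$ with $O(t)=O(r(m))$. By the induction
hypothesis, therefore, at every point $(r',k)$ the letter
$X(L_{v_k(r')},r'(k))$ gives the correct truth values to the maximal basic
subformulae of $\varphi$. Hence $(r',m)\models\varphi$ iff the word formed by
these letters for $k\geq m$ is accepted from $z_\varphi$. An infinite path
from $(v_m(r),(r(m),z_\varphi))$ amounts to a run $r'$ of $P$ extending
$r(0)\cdots r(m)$, together with a run of the automaton on this word. So that
vertex is live iff $(r,m)\models\exists\varphi$, which proves
(\ref{eq:truth}). To finish, take $\varphi=\neg\psi$ and $m=0$. \qed
\end{proof}

Exactness can be verified locally with the help of ranks. A \emph{label} is a
triple $(T,L,\rho)$, where $T\subseteq S$, $L\subseteq T\times Z$, and $\rho$
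maps $T\times Z$ into a well-ordered set of \emph{ranks}. We allow
$T=\emptyset$. The label is \emph{initial} if $T=I$ and $L$ contains no pair
$(s,z_{\neg\psi})$. A label $(T',L',\rho')$ with ranks in the same
well-ordered set is an \emph{$(o,B)$-successor} of $(T,L,\rho)$ if the
following hold, where $q$ ranges over the pairs $(s,z)\in T\times Z$ with
$O(s)=o$.
\begin{description}
\item[({\sf Post})] $T'=\{t : s\to_B t\text{ for some }s\in T\text{ with }
O(s)=o\}$.
\item[({\sf Live})] If $q\in L$, then there is $q'\in L'$ with $q\to_{B,L}q'$
such that $q$ is accepting or $\rho'(q')<\rho(q)$.
\item[({\sf Dead})] If $q\notin L$ and $q\to_{B,L}q'$, then $q'\notin L'$ and
$\rho'(q')\leq\rho(q)$, the inequality being strict if $q$ is accepting.
\end{description}
A \emph{valid labelling} for $P$ assigns a label $\lambda_v=(T_v,L_v,\rho_v)$
to each $v\in\Obs^*$, so that $\lambda_\varepsilon$ is initial and each
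$\lambda_{vo}$ is an $(o,P(vo))$-successor of $\lambda_v$.

\begin{theorem}\label{thm:char}
A protocol realizes $\psi$ in $E$ iff it has a valid labelling.
\end{theorem}

\begin{proof}
Take a valid labelling for $P$. By {\sf Post} we have $T_v=S_v$, so the sets
$L_v$ form a guess. If $q\in L_v$, repeated use of {\sf Live} gives an
infinite path from $(v,q)$ on which the rank drops after every non-accepting
vertex. Such a path has infinitely many accepting vertices. If $q\notin L_v$,
then by {\sf Dead} the rank never rises along a path from $(v,q)$, and it
drops after every accepting vertex. Such a path has only finitely many
accepting vertices. So the guess is exact, and $P$ realizes $\psi$ by
Lemma~\ref{lem:exact}.

Conversely, suppose that $P$ realizes $\psi$. Take an exact guess and put
$T_v=S_v$. Then {\sf Post} holds, and the root label will be initial by
Lemma~\ref{lem:exact}. Let the rank of a live vertex be the length of a
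shortest path from it to a live accepting vertex. Since every live vertex has
a live successor, this gives {\sf Live}.

All successors of a non-live vertex are non-live. For non-live $g$ and $h$,
write $h\prec g$ if there is a path from $g$ to $h$ on which some vertex other
than the last is accepting. An infinite descending chain would make its first
vertex live, so $\prec$ is well-founded. Give $g$ the ordinal rank
$\rho(g)=\sup\{\rho(h)+1:h\prec g\}$. If there is an edge from $g$ to $g'$,
then $h\prec g'$ implies $h\prec g$, and $g'\prec g$ when $g$ is accepting.
This gives {\sf Dead}. \qed
\end{proof}

\section{An Algorithm for Realizability}\label{sec:alg}

In Sections~\ref{sec:keys} and~\ref{sec:small} we start from a protocol $P$
with a valid labelling by ordinals, and extract a small finite object from it.
Section~\ref{sec:real} shows how to search for such an object.

\subsection{Lists and Keys}\label{sec:keys}

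The \emph{ranks at $v$} are the values of $\rho_v$, of which there are at most
$n$. We arrange them, without repetitions, in a \emph{list} $\ell_v$. At the
root the order is arbitrary. The list $\ell_{vo}$ is obtained from $\ell_v$ as
follows.
\begin{enumerate}
\item Round each entry down to the largest rank at $vo$ that does not exceed
it. Delete the entry if there is no such rank.
\item Delete every entry that now equals an earlier one.
\item Append the remaining ranks at $vo$, in any order.
\end{enumerate}

Let $x$ be an entry of a list $\ell$, and put $y_0=\infty$. As long as
$y_i\neq x$, let $\alpha_{i+1}$ be the shortest prefix of $\ell$ whose last
entry lies in the interval $[x,y_i)$, and let $y_{i+1}$ be that entry. The
$y_i$ are decreasing entries of $\ell$, so $y_k=x$ for some $k\leq n$. Define
\[
\key(\ell,x)=\alpha_1\,\alpha_2\cdots\alpha_k\,\top .
\]
This is a word whose symbols are sequences of ordinals, followed by an end
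marker $\top$. We order symbols \emph{first by length and then
lexicographically}, with $\top$ greatest. We order keys lexicographically.

\begin{example}
In the list $(5,2,7,3)$ the key of $3$ is $(5)\,(5,2,7,3)\,\top$. If the ranks
at a child are $0,2,5,6$, then its list is $(5,2,6,0)$. There the key of $2$
is $(5)\,(5,2)\,\top$, which is smaller.
\end{example}

\begin{lemma}\label{lem:key}
Let $x$ be a rank at $v$ and $x'$ a rank at $vo$. If $x'\leq x$, then
$\key(\ell_{vo},x')\leq\key(\ell_v,x)$, and the inequality is strict if
$x'<x$.
\end{lemma}

\begin{proof}
Suppose that both keys begin with $\alpha_1\cdots\alpha_i$, where $i\geq0$, so
that they share the value $y=y_i$. Let $\alpha$ be the next symbol in the key
of $x$, and $\alpha'$ the next symbol in the key of $x'$. It suffices to show
that $\alpha'\leq\alpha$, and that $\alpha=\alpha'=\top$ only if $x'=x$. If
$y=x$, then $\alpha=\top$, while $\alpha'=\top$ iff $x'=x$.

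Otherwise $x'\leq x<y$. Then $\alpha$ is a prefix of $\ell_v$ ending in
$[x,y)$, and $\alpha'$ is the shortest prefix of $\ell_{vo}$ ending in
$[x',y)$. Since $x'$ is a rank at $vo$, the last entry of $\alpha$ rounds down
to a value in $[x',y)$. This value stands in $\ell_{vo}$ at a position at most
$|\alpha|$, and at an earlier position if any entry of $\alpha$ was deleted.
So either $|\alpha'|<|\alpha|$, or else no entry of $\alpha$ was deleted and
$\alpha'$ is $\alpha$ with each entry rounded down. In both cases
$\alpha'\leq\alpha$. \qed
\end{proof}

\subsection{Small Certificates}\label{sec:small}

A \emph{certificate} is a finite set $C$ of labels, with ranks in a common
well-ordered set, such that $C$ contains an initial label and, for every
observation $o$, each member of $C$ has an $(o,B)$-successor in $C$ for some
$B$.

A certificate yields a machine with state set $C$. The machine starts at an
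initial label. On reading $o$, it moves to a fixed $(o,B)$-successor of its
current label and outputs $B$. The labels it visits form a valid labelling for
the protocol it computes, so this protocol realizes $\psi$ by
Theorem~\ref{thm:char}. We now prove the converse. Put $N=(2n+1)^n\,n!$.

\begin{lemma}\label{lem:small}
If $\psi$ is realizable in $E$, then there is a certificate with at most $N$
labels.
\end{lemma}

\begin{proof}
Take a realizing protocol $P$ with a valid labelling by ordinals, and put
$\kappa_v(q)=\key(\ell_v,\rho_v(q))$. The \emph{type} of a node $v$ is
obtained from $(\lambda_v,\ell_v)$ by renaming the ranks at $v$ as
$1,2,\ldots$ in increasing order. For each $q\in Q$, a type records either
that $q\notin T_v\times Z$, or whether $q\in L_v$ together with a number at
most $n$. It also records a permutation of the numbers used. So there are at
most $N$ types.

Nodes of one type have lists of one length, and sequences of ordinals of a
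fixed length are well-ordered lexicographically. For each type that occurs,
\emph{choose} a node of that type whose list is least. Write $\bar v$ for the
chosen node of the same type as $v$. Then $T_{\bar v}=T_v$ and
$L_{\bar v}=L_v$. The lengths of the prefixes in the key of $q$ depend only on
$q$ and the type, and each prefix of $\ell_{\bar v}$ is at most the prefix of
$\ell_v$ of the same length. Hence
\begin{equation}\label{eq:least}
\kappa_{\bar v}(q)\leq\kappa_v(q)\qquad\text{for all }q\in T_v\times Z.
\end{equation}

Let $C$ consist of the labels $\mu_u=(T_u,L_u,\kappa_u)$ for the chosen nodes
$u$. Their ranks form a finite linearly ordered set, and
$\mu_{\bar\varepsilon}$ is initial. Let $u$ be a chosen node and let $w=uo$.
By (\ref{eq:least}) and Lemma~\ref{lem:key},
\[
\rho_w(q')\leq\rho_u(q)\quad\text{implies}\quad
\kappa_{\bar w}(q')\leq\kappa_w(q')\leq\kappa_u(q),
\]
and the last inequality is strict if the first one is. Ranks enter {\sf Live}
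and {\sf Dead} only through inequalities of this form. Since $\lambda_w$ is an
$(o,P(w))$-successor of $\lambda_u$, it follows that $\mu_{\bar w}$ is an
$(o,P(w))$-successor of $\mu_u$. \qed
\end{proof}

\subsection{Realizability}\label{sec:real}

Given a finite set $D$ of labels, we can find out by \emph{elimination}
whether it includes a certificate. Repeatedly delete any label that, for some
$o$, has no $(o,B)$-successor among the remaining labels for any $B$. No
member of a certificate included in $D$ is ever deleted. Conversely, if an
initial label survives, then the survivors form a certificate. The procedure
makes at most $|D|+1$ passes, each of which tests the successor relation at
most $|D|^2\cdot|S|\cdot2^{|\act|}$ times.

The certificate of Lemma~\ref{lem:small} uses at most $nN$ ranks, which we may
rename as $1,\ldots,nN$. So we can take for $D$ the set of all labels with
such ranks. There are at most $(2nN+1)^n=2^{O(n^2\log n)}$ of them. This
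already gives synthesis in time doubly exponential in $|\psi|$ and singly
exponential in the size of $E$. The next lemma serves only to lower the
exponent to $O(n\log n)$.

\begin{lemma}\label{lem:code}
In time $n^{O(n)}$ one can list a set $D$ of labels that includes a
certificate whenever $\psi$ is realizable in $E$.
\end{lemma}

\begin{proof}
Take the certificate built in Lemma~\ref{lem:small}. Number the distinct lists
of the chosen nodes $1,2,\ldots$ in dictionary order. For a nonempty prefix
$\alpha$ of one of them, the numbers of the lists beginning with $\alpha$ form
an interval $J_\alpha\subseteq\{1,\ldots,N\}$. Distinct prefixes of equal
length have disjoint intervals, which lie in the same order as the prefixes.
Pick $j_\alpha\in J_\alpha$ divisible by the highest possible power of two,
say $2^d$. In all keys replace $\alpha$ by the pair $(|\alpha|,j_\alpha)$,
where pairs are ordered lexicographically and lie below $\top$. No comparison
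changes, so we still have a certificate.

The number $j_\alpha$ is an odd multiple of $2^d$. The numbers
$j_\alpha\pm2^d$ are multiples of $2^{d+1}$, and so lie outside $J_\alpha$.
Thus every $p\in J_\alpha$ satisfies $|p-j_\alpha|<2^d$, which gives
\[
j_\alpha=2^d\bigl(2\lfloor p/2^{d+1}\rfloor+1\bigr).
\]
The new label of a chosen node can therefore be computed from its type, the
number $p\leq N$ of its list, and one exponent $d\leq\log_2N$ for each
nonempty prefix of that list. Let $D$ be the set of labels computed in this
way from all possible types, numbers and exponents. There are at most
$N^2(1+\log_2N)^n=n^{O(n)}$ choices of these data. \qed
\end{proof}

\begin{theorem}\label{thm:main}
There is an algorithm that decides whether a specification $\psi$ is
realizable in an environment $E$ and, if it is, outputs a finite-state
protocol realizing it. With $n=|S|\cdot2^{O(|\psi|)}$, the protocol has
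$n^{O(n)}$ states, and the running time is $2^{|\act|}\cdot n^{O(n)}$ times a
polynomial in the length of the input.
\end{theorem}

\begin{proof}
Build the automata of Section~\ref{sec:char}, and apply elimination to the set
$D$ of Lemma~\ref{lem:code}. Each test of the successor relation takes time
polynomial in $n$ and the length of the input. If $\psi$ is realizable, an
initial label survives. If an initial label survives, the survivors form a
certificate, and its machine realizes $\psi$. \qed
\end{proof}

Let $\|E\|$ be the length of a description of $E$ in which each relation
$\to_{\{a\}}$ is given as an $|S|\times|S|$ Boolean matrix. Other size
measures are discussed in Section~\ref{sec:bound}.

\begin{corollary}\label{cor:main}
Realizability of $\psi$ in $E$ can be decided, and a realizing finite-state
protocol constructed if there is one, in time
$2^{O(\|E\|)}\cdot2^{2^{O(|\psi|)}}$.
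\end{corollary}

\begin{proof}
Write $n=xy$ with $x=|S|$ and $y=2^{c|\psi|}$. We have $n\log n=O(n^{3/2})$.
Considering the cases $x\geq y^3$ and $x\leq y^3$ shows that
$(xy)^{3/2}\leq x^2+y^6$. Both $x^2$ and $|\act|$ are at most $\|E\|$. \qed
\end{proof}

As observed in \cite{MV}, the lower bound for LTL synthesis
\cite{PR89,Ros92} shows that a doubly exponential running time cannot be
avoided.

\section{Discussion}\label{sec:disc}

\subsection{The Synthesized Protocol}

The certificate of Lemma~\ref{lem:small} uses only sets of actions that the
original protocol uses. Restricting $B$ to singletons during elimination
therefore solves the synthesis problem for deterministic protocols, within the
same bounds.

The states of the machine also record the knowledge that the specification
mentions. Suppose that the machine is at the label $(T,L,\rho)$ and reads $o$.
By (\ref{eq:truth}), a subformula $K\varphi$ of $\psi$ holds at that moment iff
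$L$ contains no pair $(t,z_{\neg\varphi})$ with $O(t)=o$. In
\cite[Section~5.1]{MV} a similar effect is obtained by adding actions with
which the agent announces what it knows.

\subsection{The Form of the Bound}\label{sec:bound}

Corollary~\ref{cor:main} is the bound stated in \cite[Section~4.3]{MV}, where
the measure $\|E\|$ is not defined. The calculation given there applies the
Rabin emptiness test to an automaton with $2^{\|E\|\cdot2^{O(|\psi|)}}$ states
and $\|E\|\cdot2^{O(|\psi|)}$ pairs. What this yields is time
$2^{\|E\|^2\cdot2^{O(|\psi|)}}$.

Theorem~\ref{thm:main} is at least this good however $E$ is listed explicitly.
If $\|E\|$ is the bit length of a description that tabulates $\tau$, so that
$|S|\log|S|=O(\|E\|)$, it gives time $2^{\|E\|\cdot2^{O(|\psi|)}}$. As soon as
$\|E\|$ is at least $|S|$ and $|\act|$, the argument of
Corollary~\ref{cor:main} gives
$2^{O(\|E\|^{1+\epsilon})}\cdot2^{2^{O(|\psi|)}}$ for every fixed
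$\epsilon>0$. For sparse encodings we do not claim this last bound with
$\epsilon=0$, and the calculation in \cite{MV} does not give it either.

\section{Conclusion}\label{sec:concl}

The assumption of a single agent was used in Section~\ref{sec:char}: all the
points that the agent cannot tell apart belong to one node of $\Obs^*$, so its
knowledge can be read from one label. With two agents the problem is
undecidable \cite{PR90,MV}.

Lemma~\ref{lem:key} and the choice of least lists, on the other hand, make no
reference to knowledge. They apply to any tree that carries a bounded number
of ordinals at each node, constrained by upper bounds from parent to child. In
particular, they give a bound on the counters of Safraless LTL synthesis whose
proof does not appeal to determinization. It would be interesting to know
whether keys give an equally short treatment of specifications with
alternating fixpoints.

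\end{document}
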